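# Robust Mean Estimation from Few Attributes per Sample: Optimal Error in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study estimation of a $d$-dimensional Gaussian mean from $N$ samples when an $\epsilon$ fraction of them are outliers and each sample is only partly observed. Suppose every entry is revealed independently with probability $p$. We give a polynomial-time algorithm with error $O(\epsilon+\epsilon/\sqrt{p\log N})$ under Huber contamination, once $N$ exceeds a fixed polynomial in $d/(p\epsilon)$. We show that this is optimal for $N\le e^{pd}$. Earlier dimension-free guarantees were designed for outliers that choose their own missing entries. They are of order at least $\epsilon/p$ and require $p=\Omega(\epsilon)$.

If the learner may instead read $q\ge C\log(d/\epsilon)$ adaptively chosen attributes of each sample, we show that the optimal error is $\Theta(\epsilon+\epsilon\sqrt d/\min\{q,\sqrt{q\log N}\})$. We obtain equally tight bounds for distributions with bounded entries and bounded covariance. The algorithm has two ingredients: 1) a weight function, built from Chebyshev polynomials, whose averages can be estimated although its value on any one sample is unknown, and 2) a filter that needs only these averages.

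## 1 Introduction

In robust mean estimation, a learner must find the mean of a distribution on $\mathbb R^d$ from samples of which an $\epsilon$ fraction are outliers. For a spherical Gaussian, the error can be made independent of $d$ in polynomial time [DKK+16, LRV16], and it can be as small as $O(\epsilon)$ under Huber contamination [DKK+18, DKPP23]. These estimators examine each sample as a whole, because an outlier can look typical in every single coordinate.

Whole samples are often unavailable. A respondent answers only part of a survey, and a reviewer scores only a few submissions. In this paper we ask how much of each sample must be seen in order to be robust.

**Definition 1 (Contaminated samples with few attributes).** Let $G$ be a distribution on $\mathbb R^d$ with mean $\mu$. A distribution $P$ is an *$\epsilon$-contamination* of $G$ if $d_{\rm TV}(P,G)\le\epsilon$. It is a *Huber contamination* if $P=(1-\epsilon)G+\epsilon Q$ for some distribution $Q$. Vectors $X_1,\dots,X_N$ are drawn independently from $P$, and the learner accesses them in one of two ways.

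- *Random masks of rate $p$.* Each entry is revealed with probability $p$, independently of everything else.
- *Attribute budget $q$.* The learner requests entries adaptively and in any order, at most $q$ from each vector.

The learner outputs $\hat\mu$, and its error is $\|\hat\mu-\mu\|_2$.

Random masks are the basic example of data missing completely at random. The attribute budget is the limited-observation model of [BD98, CSS11]. In both, outliers take arbitrary values but do not decide which entries are seen.

The best dimension-free guarantees we know of for random masks come from work on a stronger adversary, which also chooses the masks of the outliers.

**Fact 2 ([HR21]).** If $p\ge C\epsilon$ and $N$ is polynomially large, an efficient algorithm has error $O(\frac{\epsilon}{p}\sqrt{\log\frac p\epsilon})$ for $G=\mathcal N(\mu,I)$, and error $O(\sqrt{\epsilon/p})$ for $\mathrm{Cov}(G)\preceq I$.

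With an attribute budget, one can split the coordinates into $\lceil d/q\rceil$ blocks and run the estimator of [DKPP23] on each block with separate samples.

**Fact 3.** With budget $q$ and polynomially many samples, an efficient algorithm has error $O(\epsilon\sqrt{d/q})$ for $G=\mathcal N(\mu,I)$ under Huber contamination.

Fact 3 may look optimal. A shift of length $o(\sqrt{d/q})$, spread evenly over the coordinates, cannot be detected from $q$ entries of one sample. Outliers at that distance therefore cannot be picked out and removed. To our knowledge, the optimal error was not known under either form of access. We determine it for both, and show that it is smaller than this reasoning suggests.

### 1.1 Main results

**Assumption 1.** The rate $\epsilon$ is known and is at most a small absolute constant $\epsilon_0$. Either $G=\mathcal N(\mu,I)$ (the *Gaussian class*), or $G$ is supported on $[-1,1]^d$ and $\mathrm{Cov}(G)\preceq I$ (the *bounded class*).

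**Theorem 4 (Theorems 15–17, informal).** Consider Huber contamination, and let $N$ exceed a fixed polynomial in the other parameters. The optimal error is as follows, up to constant factors, and it is attained in time $\mathrm{poly}(N)$.

| | Gaussian class | Bounded class, $d\ge1/\epsilon$ |
|---|---|---|
| Masks of rate $p$, $N\le e^{pd}$ | $\epsilon+\dfrac{\epsilon}{\sqrt{p\log N}}$ | $\sqrt\epsilon+\dfrac{\epsilon}{\sqrt{p\log N}}$ |
| Budget $q\ge C\log\frac d\epsilon$ | $\epsilon+\dfrac{\epsilon\sqrt d}{\min\{q,\sqrt{q\log N}\}}$ | $\sqrt\epsilon+\dfrac{\epsilon\sqrt d}{\min\{q,\sqrt{q\log N}\}}$ |

**Remark 5 (Number of attributes).** Fix $\epsilon$, and ask for the complete-data error $O(\epsilon)$ in the Gaussian class. With $\mathrm{poly}(d)$ samples, $\Theta(d/\log d)$ attributes per sample are necessary and sufficient. With unlimited samples, the answer is $\Theta(\sqrt d)$. For budgets $q$ in between, the sample complexity is $\exp(\Theta(d/q))$.

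**Remark 6 (Noise tolerance).** We need no relation between $p$ and $\epsilon$. In the bounded class, the complete-data error $O(\sqrt\epsilon)$ is attained down to $p=\epsilon/\log N$. Fact 2 gives only constant error at $p=C\epsilon$.

**Remark 7 (Comparison to prior works).** Our bounds do not contradict the lower bounds in [HR21, MVB+24], which let outliers choose their masks. Theorem 4 shows how much that power costs. Our upper bounds also hold for general $\epsilon$-contamination, with the first term in the Gaussian class replaced by $\epsilon\sqrt{\log(1/\epsilon)}$.

**Remark 8 (Sample size and running time).** We do not optimize the polynomials. The algorithms of [HR21] use fewer samples and run in nearly linear time.

### 1.2 Overview of main techniques

We map each sample, coordinate by coordinate, to a bounded vector $u$. We would like to give it a weight $\omega(u^\top Au)$, where $\omega$ decays and $A\succeq0$ records the suspicious directions. If $A$ may have trace $\lambda$, the remaining outliers move the mean by about $\epsilon/\sqrt\lambda$. The difficulty is that $u^\top Au$ cannot be computed from a masked sample.

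**1) Structural result: weighted moments can be estimated up to trace $p\log N$.** The Gaussian kernel $e^{-u^\top Bu}$ is an average of Fourier features $e^{\mathrm i\langle t,u\rangle}$. These factor over the coordinates, so they have unbiased estimators under random masks. The variance is bounded when $\mathrm{tr}\,B\lesssim p$, which leads only to error $\epsilon/\sqrt p$.

We go further by taking a polynomial of degree $O(K)$ in a kernel of trace about $p/K$. All the powers that appear can still be estimated. A Chebyshev construction makes the polynomial decay $K^2$ times faster than the kernel, so the effective trace is about $pK$. The variance grows by a factor $e^{O(K)}$, and we can afford $K=\Theta(\log N)$.

**2) Algorithmic result: filtering with averages only.** We compare the weighted second moment of the data with that of a reference distribution.

**2a) A large eigenvalue gives progress.** We add a small multiple of the corresponding projection to $A$. This increases a bounded potential, so the process ends before the trace is used up.

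**2b) A small top eigenvalue certifies the weighted mean.** It then halves the current error, up to the optimal additive term.

**3) Lower bound: outliers from an interpolation formula.** We express a shift of the Gaussian mean through derivatives of trigonometric polynomials of degree $q$. Riesz's interpolation formula writes each derivative as a signed combination of values. The positive and negative parts of this combination become the outliers of two indistinguishable instances.

### 1.3 Related works

Estimators for data with both outliers and missing values go back to [LS87, CV02, DYZ12]. High-dimensional guarantees appear in [HR21, MVB+24] for adversarial masks, and in [CKK26] for realizable contamination, where the masks are corrupted and the values are not. Entrywise corruption is studied in [LPRT21]. Kernel-based estimators with missing values are studied in [CN25].

Our proofs use several known ideas. The alternative between filtering and certifying is due to [DKK+16]. Starting from coordinate-wise medians and recentering repeatedly follows [HR21]. Random Fourier features are from [RR07]. Characteristic functions have been used for robust estimation in [B20, KG25], and exponentially reweighted second moments in [DIKP25]. Using polynomials to reduce bias at the price of variance is standard in population recovery [MS13] and support estimation [WY19].

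The quantity $\min\{q,\sqrt{q\log N}\}$ also governs the estimation of a population of binomial parameters [TKV17, VKVK19]. A gain of $\sqrt{\log N}$ appears under mean-shift contamination [KG25]. Our hard instances are related to those one-dimensional problems. Our algorithm, however, must handle arbitrary outliers in $d$ dimensions.

### 1.4 Roadmap

Section 2 fixes notation and defines the weight function. Section 3 presents the algorithms, Section 4 gives their guarantees and the lower bound, and Section 5 concludes. The appendices contain the remaining proofs.

## 2 Preliminaries

**Vectors and matrices.** We write $\|\cdot\|$ for the Euclidean norm, $\mathbf 1$ for the all-ones vector, and $\Phi$ for the standard normal distribution function. The maps $\mathrm{sign}$ (with $\mathrm{sign}(0)=1$) and $\mathrm{clip}$ (projection onto $[-1,1]$) act on each entry. Logarithms are natural unless a base is shown. Running times are in the real-arithmetic model.

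**Contamination.** We write
$$P=G+\nu_+-\nu_-,\tag{2.1}$$
where $\nu_\pm$ are nonnegative measures of mass at most $\epsilon$ and $\nu_-\le G$. For Huber contamination, take $\nu_+=\epsilon Q$ and $\nu_-=\epsilon G$, and set $\zeta=1$. Otherwise take the positive and negative parts of $P-G$, and set $\zeta=\log(1/\epsilon)$.

**Polynomials.** Let $T_K$ be the Chebyshev polynomial of degree $K\ge1$. For $y\ge0$, put $z=e^{-y/K^2}$ and define
$$h(z)=\frac{1-T_K(z)}{K^2(1-z)},\qquad \omega(y)=z\,h(z)^2,\qquad W(y)=\int_0^y\omega(s)\,ds .$$

**Lemma 9.** For all $y\ge0$ the following hold.

1. $0\le\omega(y)\le1$, $|\omega'(y)|\le4$, and $1-\omega(y)\le4y$.
2. $0\le W(y)\le\min\{y,4\}$.
3. $\omega(y)=\sum_{k=1}^{2K-1}c_ke^{-ky/K^2}$, where $\sum_k|c_k|\le16^K$.

**Reserved symbols.** The letters $C$ and $C_1$ denote sufficiently large absolute constants. We reserve
$$K=\Big\lfloor\frac{\log N}{12}\Big\rfloor,\qquad \lambda_0=\frac{pK}{64}.$$

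## 3 Main Algorithms

We describe the algorithms for random masks. An attribute budget is handled by simulating such masks. Algorithm 1 maintains a center $m$ and a bound $R\ge\|m-\mu\|$. It uses the following settings.

| | Gaussian class | Bounded class |
|---|---|---|
| features $u=u(x)$ | $\mathrm{sign}(x-m)$ | $\mathrm{clip}(x)-m$ |
| reference law $U$ | uniform on $\{\pm1\}^d$ | point mass at $0$ |
| start $m^0$ | coordinate-wise median | $0$ |
| box $\mathcal B$ | $\{m:\lVert m-m^0\rVert_\infty\le4\epsilon\}$ | $[-1,1]^d$ |
| step $\kappa$ | $\sqrt{\pi/2}$ | $1$ |
| trace scale $\gamma$ | $10^{-4}$ | $\epsilon$ |
| target $r$ | $C_1(\epsilon\sqrt\zeta+\epsilon/\sqrt{\lambda_0})$ | $C_1(\sqrt\epsilon+\epsilon/\sqrt{\lambda_0})$ |

In both classes $u\in[-2,2]^d$, and $u_j$ depends only on $x_j$. Within a phase, we identify $P$, $G$ and $\nu_\pm$ with their images under $x\mapsto u$. For $A\succeq0$, write $y=u^\top Au$ and $\omega=\omega(y)$, and define
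$$g(A)=\mathbb E_P[\omega u],\qquad M(A)=\mathbb E_P[\omega uu^\top]-\mathbb E_U[\omega uu^\top].$$

> **Algorithm 1: Main algorithm**
>
> 1. Set $m\gets m^0$ and $R\gets\sqrt d$.
> 2. Repeat for $\lceil\log_2(d/\epsilon)\rceil$ phases:
>    - Set $\lambda\gets\min\{\lambda_0,\ \gamma/(1+R^2)\}$ and $\theta\gets6\epsilon/\lambda+2R^2$.
>    - Set $A\gets$ KernelFilter$(m,\lambda,\theta)$, and compute an estimate $\hat g$ of $g(A)$.
>    - Replace $m$ by the projection of $m+\kappa\hat g$ onto $\mathcal B$, and set $R\gets R/2+r$.
> 3. Return $m$.

> **Algorithm 2: KernelFilter$(m,\lambda,\theta)$**
>
> 1. Set $\tau\gets\lceil128d^2\lambda/\theta\rceil$, $\eta\gets\lambda/\tau$, and $A\gets0$.
> 2. Repeat $\tau$ times:
>    - Compute a symmetric estimate $\hat M$ of $M(A)$.
>    - If $\hat M\preceq2\theta I$, return $A$.
>    - Otherwise set $A\gets A+\eta vv^\top$, where $v$ is a top unit eigenvector of $\hat M$.
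> 3. Return $A$.

### 3.1 Initialization

In the Gaussian class, $m^0_j$ is the median of the revealed $j$-th entries of the first $\lfloor N/2\rfloor$ samples. It is accurate to $O(\epsilon)$ in each coordinate. Consequently the mean of $\mathrm{sign}(x-m)$ is nearly proportional to $\mu-m$ for all $m\in\mathcal B$.

### 3.2 Estimation

Each entry of $g(A)$ and $M(A)$ requires a quantity $\mathbb E_P[\omega u^\alpha]$, where $u^\alpha=\prod_ju_j^{\alpha_j}$ has degree at most two. Given a masked sample, we draw $t^{(k)}\sim\mathcal N(0,2kA/K^2)$ for $1\le k\le2K-1$ and compute
$$Y=\mathrm{Re}\sum_{k}c_k\prod_{j\text{ revealed}}\left(1+\frac{u_j^{\alpha_j}\exp(\mathrm i\,t^{(k)}_ju_j)-1}{p}\right).\tag{3.1}$$

**Lemma 10.** Let $A\succeq0$ with $\mathrm{tr}\,A\le\lambda_0$. For every fixed $u\in[-2,2]^d$,
$$\mathbb E\,Y=\omega(u^\top Au)\,u^\alpha\qquad\text{and}\qquad\mathbb E\,Y^2\le2400\sqrt N/p^2 .$$

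Each estimate is the average of $Y$ over a fresh batch from the second half of the samples. Expectations under $U$ are estimated by simulation.

### 3.3 Filtering

Algorithm 2 never removes a sample and never learns the weight of one. It changes only $A$, whose trace is at most $\lambda\le\lambda_0$ at all times. Its steps increase the potential
$$f(A)=\mathbb E_P[W(y)]-\mathbb E_U[W(y)],$$
whose gradient is $M(A)$. Since $W\le4$, the outliers contribute at most $4\epsilon$ to $f$, wherever they lie.

## 4 Performance Guarantees

We first isolate the random part of the analysis.

**Definition 11 (Good run).** A run of Algorithm 1 is *good* if $\mu\in\mathcal B$ and every entry of every $\hat M$ and $\hat g$ is within $\epsilon/d$ of its true value.

**Proposition 12.** Let $\delta\in(0,1)$. If $N\ge(d/(p\epsilon\delta))^C$, the run is good with probability at least $1-\delta$.

### 4.1 Analysis of KernelFilter

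**Theorem 13.** Consider a phase of a good run. Suppose that $f(A)<\lambda\theta$ for every $A\succeq0$ with $\mathrm{tr}\,A\le\lambda$. Then the output of Algorithm 2 satisfies $M(A)\preceq3\theta I$.

*Proof.* Since $\lambda\le1$, we have $\theta\ge6\epsilon$. Hence $\|\hat M-M(A)\|_{\rm op}\le\epsilon\le\theta/2$, and it suffices to show that the test $\hat M\preceq2\theta I$ succeeds in some round.

When the test fails, $v^\top M(A)v\ge3\theta/2$. The update increases $y$ by $\eta\langle v,u\rangle^2\le4\eta d$. By Taylor's theorem and $|\omega'|\le4$,
$$f(A+\eta vv^\top)\ge f(A)+\eta\,v^\top M(A)v-64\eta^2d^2\ge f(A)+\eta\theta,$$
where we used $\eta\le\theta/(128d^2)$. As $f(0)=0$, a sequence of $\tau$ failures would produce a matrix of trace $\lambda$ with $f(A)\ge\lambda\theta$. This contradicts the hypothesis. ∎

### 4.2 Analysis of the update

**Theorem 14.** Consider a phase of a good run that starts with $m\in\mathcal B$ and $\|m-\mu\|\le R$. The new center $m'$ satisfies $\|m'-\mu\|\le R/2+r$.

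The proof, in Appendix B, verifies the hypothesis of Theorem 13 and then bounds the effect of the outliers by Cauchy–Schwarz. In the Gaussian class, the weights may remove a constant fraction of the inlier mass. This is harmless because $\omega$ is even in $u$, so the resulting bias is only a small multiple of $R$.

### 4.3 Main results

**Theorem 15 (Upper bound).** Under Assumption 1, let $P$ be an $\epsilon$-contamination of $G$ observed through random masks of rate $p$. Let $N\ge(d/(p\epsilon\delta))^C$. Algorithm 1 runs in time $\mathrm{poly}(N)$, and with probability at least $1-\delta$ its error is
$$O\Big(\epsilon\sqrt\zeta+\frac{\epsilon}{\sqrt{p\log N}}\Big)\ \text{ in the Gaussian class},\qquad O\Big(\sqrt\epsilon+\frac{\epsilon}{\sqrt{p\log N}}\Big)\ \text{ in the bounded class}.$$

*Proof.* By Proposition 12 we may assume that the run is good. Then $\|m^0-\mu\|\le\sqrt d$, and Theorem 14 preserves $\|m-\mu\|\le R$ from phase to phase. After $\lceil\log_2(d/\epsilon)\rceil$ phases, $R\le\epsilon+2r$. The error bounds follow because $\lambda_0=\Theta(p\log N)$.

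Each phase has $\tau=O(d^2/\epsilon)$ rounds, and each evaluation of (3.1) takes time $\mathrm{poly}(d,K)$. ∎

The next theorem places no limit on computation. It is proved in Appendix C.

**Theorem 16 (Lower bound).** Let $1\le q\le d\le N$, $N\ge2$, and $\epsilon\le1/2$. Put
$$D=\min\{q,\lceil3\sqrt{q\log N}\rceil\}.$$
For every learner with budget $q$, there is a Huber contamination of some $\mathcal N(\mu,I)$ on which its error is at least $\epsilon\sqrt d/(3D)$ with probability at least $3/8$. The same holds in the bounded class with error $\epsilon\sqrt d/(6D)$.

Define the *minimax error* of a class as the infimum of the errors that a learner can guarantee with probability $3/4$, uniformly over the class and over Huber contaminations. Put $e_0=\epsilon$ for the Gaussian class. For the bounded class, put $e_0=\sqrt\epsilon$ and assume $d\ge1/\epsilon$.

**Theorem 17 (Minimax error).** Under Assumption 1, the following hold.

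1. With random masks of rate $p$ and $(d/(p\epsilon))^C\le N\le e^{pd}$, the minimax error is
$$\Theta\Big(e_0+\frac{\epsilon}{\sqrt{p\log N}}\Big).$$
2. With budget $q$, where $C\log(d/\epsilon)\le q\le d$ and $N\ge(d/\epsilon)^C$, the minimax error is
$$\Theta\Big(e_0+\frac{\epsilon\sqrt d}{\min\{q,\sqrt{q\log N}\}}\Big).$$

Both are attained in time $\mathrm{poly}(N)$.

*Proof.* The bound $\Omega(e_0)$ holds even with complete data. For Gaussians it is classical [CGR18]. For the bounded class, let $G_0$ be the point mass at $0$. Let $G_1$ move mass $\epsilon$ from $0$ to $\mathbf 1/\sqrt{\epsilon d}$. Both lie in the class, $G_1$ is a Huber contamination of each, and their means differ by $\sqrt\epsilon$.

We pass between the two forms of access with the Chernoff bound
$$\Pr[\mathrm{Bin}(d,p)\ge q]\le2^{-q}\qquad\text{for }q\ge6pd.$$

In Part 1, the upper bound is Theorem 15. For the lower bound, a learner with budget $q=\min\{d,\lceil6pd\rceil\}$ can simulate random masks. The simulation fails with probability at most $N2^{-6pd}\le N^{-3}<1/8$. Theorem 16 then applies with $D=O(\sqrt{pd\log N})$.

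In Part 2, the lower bound is Theorem 16. For the upper bound, simulate masks of rate $p=q/(6d)$ on $N'=\min\{N,\lfloor2^{q/2}\rfloor\}$ samples. The simulation fails with probability at most $2^{-q/2}\le1/8$. For $C$ large enough, $N'$ meets the requirement of Theorem 15 with $\delta=1/8$. Finally, $p\log N'=\Omega(\min\{q^2,q\log N\}/d)$. ∎

## 5 Conclusion

We determined the optimal error of robust mean estimation when samples are partly observed and outliers do not control what is seen, and we attained it in polynomial time. Additional samples reduce the bias caused by outliers, even when those outliers cannot be recognized individually.

Our results do not give the optimal error for unbounded heavy-tailed data, for sample sizes below our polynomial threshold, or for $N>e^{pd}$ under random masks. We also do not treat adversaries that inspect the realized clean sample.

## A Omitted Proofs on Weights and Estimates

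### A.1 Proof of Lemma 9

Since $T_K(1)=1$, the function $h$ is a polynomial of degree $K-1$. It satisfies
$$h(\cos\phi)=\Big(\frac{\sin(K\phi/2)}{K\sin(\phi/2)}\Big)^2 .$$
Hence $0\le h\le1$ on $[-1,1]$ and $h(1)=1$. This gives $0\le\omega\le1$ and $\omega(0)=1$.

Markov's inequality states that a polynomial of degree $n$ bounded by $1$ on $[-1,1]$ has derivative bounded by $n^2$ there. Thus $|(zh^2)'|\le4K^2$. Since $|dz/dy|\le K^{-2}$, we get $|\omega'|\le4$, and Part 1 follows.

Next, $h(z)\le2/(K^2(1-z))$. Therefore
$$\omega(y)\le\frac{4z}{K^4(1-z)^2}=\frac1{K^4\sinh^2(y/(2K^2))}\le\frac4{y^2}.$$
Part 2 follows from $\int_0^\infty\min\{1,4/y^2\}\,dy=4$.

For Part 3, let $\|\cdot\|_1$ denote the sum of the absolute values of the coefficients of a polynomial. The recurrence $T_{K+1}=2zT_K-T_{K-1}$ gives $\|T_K\|_1\le(1+\sqrt2)^K$. The $K$ coefficients of $(1-T_K)/(1-z)$ are partial sums of the coefficients of $1-T_K$. So
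$$\|h\|_1\le\frac{1+(1+\sqrt2)^K}{K}\le4^K.$$
The polynomial $zh^2$ has degree $2K-1$, has no constant term, and satisfies $\|zh^2\|_1\le16^K$. ∎

### A.2 Proof of Lemma 10

Fix $k$ and write $t=t^{(k)}$. Let $\xi_j$ indicate that entry $j$ is revealed, and put $a_j=u_j^{\alpha_j}e^{\mathrm it_ju_j}$. The $k$-th product in (3.1) is
$$Y_k=\prod_{j=1}^d\Big(1+\frac{\xi_j}{p}(a_j-1)\Big).$$
Given $t$, the factors are independent with means $a_j$. Hence
$$\mathbb E\,Y_k=u^\alpha\,\mathbb E\,e^{\mathrm i\langle t,u\rangle}=u^\alpha e^{-ky/K^2}.$$
Lemma 9(3) now gives the formula for $\mathbb E\,Y$. The required integrability follows from the next bound.

Given $t$, the $j$-th factor has second absolute moment $|a_j|^2+\frac{1-p}p|a_j-1|^2$. If $\alpha_j=0$, this is at most $1+4t_j^2/p$. There are at most two other indices. For them $|a_j|\le4$, so the moment is at most $41/p$.

The eigenvalues $\sigma_j$ of the covariance of $t$ sum to at most $4\lambda_0/K=p/16$. Thus
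$$\mathbb E|Y_k|^2\le\Big(\frac{41}p\Big)^2\mathbb E\,e^{4\|t\|^2/p}=\Big(\frac{41}p\Big)^2\prod_j\Big(1-\frac{8\sigma_j}p\Big)^{-1/2}\le\sqrt2\,\Big(\frac{41}p\Big)^2 .$$
By Minkowski's inequality, $\mathbb E\,Y^2\le2400\cdot256^K/p^2$. Our choice of $K$ gives $256^K\le\sqrt N$. ∎

### A.3 Proof of Proposition 12

In the bounded class, $\mu\in\mathcal B$ always holds. In the Gaussian class, for small $\epsilon$,
$$P(x_j\le\mu_j+4\epsilon)\ge\Phi(4\epsilon)-\epsilon\ge\tfrac12+\tfrac\epsilon2,$$
and the same bound holds for $P(x_j\ge\mu_j-4\epsilon)$. Given the masks, the revealed $j$-th entries are independent draws from the $j$-th marginal of $P$. By the Chernoff and Hoeffding bounds, $\mu\notin\mathcal B$ with probability at most $3d\,e^{-\Omega(pN\epsilon^2)}\le\delta/2$.

The algorithm makes at most $n_0=O(d^4\epsilon^{-1}\log(d/\epsilon))$ scalar estimates. Give each of them $\lfloor N/(2n_0)\rfloor$ fresh samples and equally many simulated draws from $U$. Conditionally on the past, $m$ and $A$ are fixed and $\mathrm{tr}\,A\le\lambda_0$.

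By Lemma 10 and Chebyshev's inequality, a given estimate errs by more than $\epsilon/d$ with probability $O(n_0d^2/(p^2\epsilon^2\sqrt N))$. For $C$ large enough, the sum of these probabilities is at most $\delta/2$. ∎

## B Analysis of the Update: Proof of Theorem 14

Put $b=\mathbb E_G\,u$, and let $v$ be a unit vector. Define
$$V_\pm=\int\omega\,\langle v,u\rangle^2\,d\nu_\pm .$$
By (2.1), Cauchy–Schwarz, and $\omega^2\le\omega$,
$$|\langle v,g(A)-b\rangle|\le\big|\mathbb E_G[(1-\omega)\langle v,u\rangle]\big|+\sqrt{\epsilon V_+}+\sqrt{\epsilon V_-}.\tag{B.1}$$
In a good run, $\|\hat g-g(A)\|\le\epsilon$. Also $\mu\in\mathcal B$, so projecting onto $\mathcal B$ does not increase the distance to $\mu$.

### B.1 The bounded class

Here $b=\mu-m$. Put $S^2=1+R^2$. Then $\mathbb E_G\,uu^\top\preceq S^2I$, and $\mathbb E_G\,y\le\lambda S^2\le\epsilon$ whenever $\mathrm{tr}\,A\le\lambda$. By Lemma 9(2), $f(A)\le5\epsilon<\lambda\theta$, so Theorem 13 applies.

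For the matrix it returns, we bound the terms of (B.1).

- Since $(1-\omega)^2\le4y$, the first term is at most $2\sqrt\epsilon\,S$.
- Since $\nu_-\le G$, we have $V_-\le S^2$.
- Since $\nu_+\le P$, we have $V_+\le v^\top M(A)v\le3\theta$. Using $1/\lambda\le1/\lambda_0+S^2/\epsilon$, this gives $V_+\le18\epsilon/\lambda_0+24S^2$.

Therefore
$$\|m'-\mu\|\le\|\hat g-b\|\le8\sqrt\epsilon\,(1+R)+5\epsilon/\sqrt{\lambda_0}+\epsilon .$$
This is at most $R/2+r$ for $\epsilon_0$ small and $C_1$ large. ∎

### B.2 The Gaussian class

Put $\Delta=\mu-m$. Under $G$, the coordinates of $u\in\{\pm1\}^d$ are independent with means $b_j=2\Phi(\Delta_j)-1$. In particular $\|b\|\le\|\Delta\|\le R$.

**Lemma 18.** For every $A\succeq0$ with $\mathrm{tr}\,A\le\lambda$ and every unit vector $v$, the following hold.

1. $\mathbb E_GW(y)-\mathbb E_UW(y)\le2\lambda R^2$.
2. $\mathbb E_G[\omega\langle v,u\rangle^2]-\mathbb E_U[\omega\langle v,u\rangle^2]\ge-2R^2$.
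3. $|\mathbb E_G[(1-\omega)\langle v,u\rangle]|\le5R\sqrt{\lambda(1+R^2)}$.
4. $V_-\le8\epsilon(\zeta+R^2)$.

*Proof.* We have $\mathbb E_G\,uu^\top\preceq(1+R^2)I$.

*Parts 1–3 when $R\ge1$.* Part 1 follows from $0\le W(y)\le y$. Part 2 follows from $\mathbb E_U\langle v,u\rangle^2=1$. In Part 3, Cauchy–Schwarz and $(1-\omega)^2\le4y$ give the bound $\sqrt{4\lambda(1+R^2)}\cdot\sqrt2R$.

*Parts 1–3 when $R<1$.* Write $\|\cdot\|_U$ for the norm of $L^2(U)$. The density of $G$ with respect to $U$ is
$$L(u)=\prod_j(1+b_ju_j)=1+\langle b,u\rangle+\rho(u).$$
By orthonormality of the multilinear monomials,
$$\|\rho\|_U^2\le e^{\|b\|^2}-1-\|b\|^2\le R^4\qquad\text{and}\qquad\|L-1\|_U^2\le2R^2.$$
For any even function $F$, it follows that
$$|\mathbb E_GF-\mathbb E_UF|=|\mathbb E_U[\rho F]|\le R^2\|F\|_U .$$
We have $\|\langle v,u\rangle^2\|_U\le\sqrt3$, and diagonalizing $A$ then gives $\|y\|_U\le\sqrt3\lambda$. Taking $F=W(y)$ proves Part 1. Taking $F=\omega\langle v,u\rangle^2$ proves Part 2.

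The function $F=(1-\omega)\langle v,u\rangle$ is odd, so $\mathbb E_GF=\mathbb E_U[(L-1)F]$. Moreover,
$$\|F\|_U^2\le4\,\mathbb E_U[y\langle v,u\rangle^2]\le12\lambda.$$
Hence $|\mathbb E_GF|\le\sqrt{24\lambda}\,R$, which proves Part 3.

*Part 4.* Under Huber contamination, $V_-\le\epsilon(1+R^2)$. Otherwise, Hoeffding's inequality and $\nu_-\le G$ give
$$\int\langle v,u-b\rangle^2d\nu_-\le\int_0^\infty\min\{\epsilon,2e^{-s/2}\}\,ds=2\epsilon\log\frac{2e}\epsilon .$$
So $V_-\le4\epsilon\log(2e/\epsilon)+2\epsilon R^2\le8\epsilon(\zeta+R^2)$. ∎

We now finish the proof of Theorem 14. By Part 1 and $0\le W\le4$,
$$f(A)\le4\epsilon+2\lambda R^2<\lambda\theta.$$
Theorem 13 therefore gives $M(A)\preceq3\theta I$ for the returned matrix. Expanding $v^\top M(A)v$ by (2.1), and using Parts 2 and 4, we obtain
$$V_+\le3\theta+2R^2+V_-\le\frac{18\epsilon}\lambda+9R^2+8\epsilon\zeta .$$

By Part 3 and $\gamma=10^{-4}$, the first term of (B.1) is at most $R/20$. Since $1/\lambda\le1/\lambda_0+10^4(1+R^2)$ and $\zeta\ge1$, inequality (B.1) yields
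$$\|\hat g-b\|\le\Big(\frac1{20}+O(\sqrt\epsilon)\Big)R+O\Big(\epsilon\sqrt\zeta+\frac{\epsilon}{\sqrt{\lambda_0}}\Big).$$
The implied constants do not depend on $C_1$.

Both $m$ and $\mu$ lie in $\mathcal B$, so $|\Delta_j|\le8\epsilon$. As $\kappa b_j=\int_0^{\Delta_j}e^{-s^2/2}ds$, we have
$$|\kappa b_j-\Delta_j|\le|\Delta_j|^3/6\le11\epsilon^2|\Delta_j|.$$
Consequently
$$\|m'-\mu\|\le\kappa\|\hat g-b\|+11\epsilon^2R\le R/2+r$$
for $\epsilon_0$ small and $C_1$ large. ∎

## C Lower Bound: Proof of Theorem 16

**Fact 19 (M. Riesz; see [Z59]).** For an integer $D\ge1$ and $1\le j\le2D$, let
$$\beta_j=\frac{(2j-1)\pi}{2D},\qquad \chi_j=\frac{(-1)^{j+1}}{4D\sin^2(\beta_j/2)} .$$
Then $\sum_j\chi_j=0$ and $\sum_j|\chi_j|=D$. Every trigonometric polynomial $\Psi$ of degree at most $D$ satisfies
$$\Psi'(\phi)=\sum_j\chi_j\Psi(\phi+\beta_j).$$

### C.1 Tilted Gaussians

Let $Z\sim\mathcal N(0,1)$. For $t\in\mathbb R$, put $\pi_t=\Pr[Z>t]$ and $w_t=\sqrt{\pi_t(1-\pi_t)}$. Since $w_t^2\le\frac12e^{-t^2/2}$,
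$$\int_{\mathbb R}w_t\,dt\le\sqrt{2\pi}<3.\tag{C.1}$$

Let $H_{s,t,\phi}$ be the law of $s+Z'$, where $Z'$ is generated as follows. With probability $\sin^2(\phi/2)$, it is $Z$ conditioned on $Z>t$. Otherwise it is $Z$ conditioned on $Z\le t$. Define $\phi_t\in(0,\pi)$ by $\sin^2(\phi_t/2)=\pi_t$.

Fix a measurable function $F:\mathbb R^q\to[-1,1]$, and put
$$\Psi_{s,t}(\phi)=\int F\,dH_{s,t,\phi}^{\otimes q}.$$

**Lemma 20.** For $\mathbf Z\sim\mathcal N(0,I_q)$,
$$\frac{d}{ds}\,\mathbb E\,F(s\mathbf 1+\mathbf Z)=\int_{\mathbb R}w_t\,\Psi_{s,t}'(\phi_t)\,dt .$$

*Proof.* Let $\psi_t(z)=\mathbb 1[z>t]-\pi_t$. The density of $Z'$ with respect to the law of $Z$ is
$$1+\frac{(\sin^2(\phi/2)-\pi_t)\,\psi_t(z)}{w_t^2}.$$
The derivative of $\sin^2(\phi/2)$ at $\phi_t$ is $w_t$. Hence
$$w_t\Psi_{s,t}'(\phi_t)=\mathbb E\Big[F(s\mathbf 1+\mathbf Z)\sum_i\psi_t(Z_i)\Big].$$
We have $\int\psi_t(z)\,dt=z$ and $\int|\psi_t(z)|\,dt\le|z|+1$. By Fubini's theorem, the integral of the right side over $t$ is $\mathbb E[F(s\mathbf 1+\mathbf Z)\sum_iZ_i]$. This equals the derivative in $s$. ∎

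**Lemma 21.** For $D$ as in Theorem 16 and all $s,t,\phi$,
$$\Big|\Psi_{s,t}'(\phi)-\sum_j\chi_j\Psi_{s,t}(\phi+\beta_j)\Big|\le4qN^{-9/2}.$$

*Proof.* Conditioning on the set of coordinates in which $Z'>t$ gives
$$\Psi_{s,t}(\phi)=\sum_{J\subseteq[q]}a_J\sin^{2|J|}(\phi/2)\cos^{2(q-|J|)}(\phi/2),\qquad|a_J|\le1 .$$
This is a trigonometric polynomial of degree at most $q$. If $D=q$, the difference vanishes by Fact 19.

Otherwise $D\ge3\sqrt{q\log N}\ge\sqrt q$. For complex $z$, we have $|\sin z|^2+|\cos z|^2=\cosh(2\,\mathrm{Im}\,z)$. So for real $x$,
$$|\Psi_{s,t}(\phi+\mathrm ix)|\le\cosh^qx\le e^{qx^2/2}.$$
Shifting the contour by $|x|=|k|/q$ shows that the $k$-th Fourier coefficient has modulus at most $e^{-k^2/(2q)}$.

Riesz's formula is exact on $e^{\mathrm ik\phi}$ for $|k|\le D$. For $|k|>D$, its error is at most $|k|+D\le2|k|$. The function $xe^{-x^2/(2q)}$ decreases for $x\ge\sqrt q$, so the total error is at most
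$$4\sum_{k>D}ke^{-k^2/(2q)}\le4qe^{-D^2/(2q)}\le4qN^{-9/2}.\qquad∎$$

### C.2 Two indistinguishable instances

Let $a=\epsilon/(3D)$ and $\Gamma_s=\mathcal N(s\mathbf 1,I_d)$. Define the signed measure
$$\sigma=\int_{-a}^a\int_{\mathbb R}w_t\sum_j\chi_j\,H_{s,t,\phi_t+\beta_j}^{\otimes d}\,dt\,ds .$$
Write $\sigma=\sigma_+-\sigma_-$ by separating the terms with $\chi_j>0$ from those with $\chi_j<0$. By Fact 19 and (C.1), the two parts have the same mass $\ell\le3aD=\epsilon$. Put
$$P_+=(1-\epsilon)(\Gamma_a+\sigma_-)+\big(\epsilon-(1-\epsilon)\ell\big)\Gamma_0,$$
$$P_-=(1-\epsilon)(\Gamma_{-a}+\sigma_+)+\big(\epsilon-(1-\epsilon)\ell\big)\Gamma_0 .$$
These are Huber contaminations of $\Gamma_a$ and $\Gamma_{-a}$, and
$$P_+-P_-=(1-\epsilon)(\Gamma_a-\Gamma_{-a}-\sigma).$$

Let $F$ be a function of the first $q$ coordinates with $|F|\le1$. Integrate Lemma 20 over $s\in[-a,a]$, and apply Lemma 21 and (C.1). This gives
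$$\Big|\int F\,d(P_+-P_-)\Big|\le24aq\,N^{-9/2}\le4\sqrt q\,N^{-9/2}\le4N^{-4},$$
where we used $\epsilon\le1/2$, $D\ge\sqrt q$ and $q\le N$. The marginals of $P_+$ and $P_-$ on the first $q$ coordinates are therefore within total variation distance $2N^{-4}$. For $N$ independent samples, the distance is at most $2N^{-3}\le1/4$.

Each of $P_\pm$ is a mixture of laws with independent, identically distributed coordinates. Given the mixture component of every sample, a newly requested entry is a fresh draw whose law does not depend on the coordinate requested. We may thus answer the $j$-th new request to a sample with its $j$-th coordinate, without changing the law of the interaction. It follows that the laws of the learner's output under $P_+$ and $P_-$ are within total variation distance $1/4$.

The open balls of radius $a\sqrt d$ around $a\mathbf 1$ and $-a\mathbf 1$ are disjoint. On one of the two instances, the error is therefore at least $a\sqrt d=\epsilon\sqrt d/(3D)$ with probability at least $(1-1/4)/2=3/8$.

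For the bounded class, apply $\mathrm{sign}$ to every entry. The inlier laws become product distributions on $\{\pm1\}^d$, whose covariances are at most $I$. Their means are $\pm(2\Phi(a)-1)\mathbf 1$, and $2\Phi(a)-1\ge a/2$. The same argument gives error at least $\epsilon\sqrt d/(6D)$ with probability at least $3/8$. ∎
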